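\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathrm H}
\newcommand{\Ht}{\mathrm H_{\mathrm{top}}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\CLie}{CLie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A branching rule for the complex of unrooted trees}
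\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition complex $|\Pi_{n-1}|$ is homeomorphic to the complex of trees with $n$ leaves, so its action of $\Sigma_{n-1}$ extends to $\Sigma_n$. We split it as an equivariant wedge for the Young subgroups of the larger group. Arone's branching rule is the case of a subgroup that fixes a leaf. In general a second family of summands appears. We deduce an integral branching rule for the cyclic Lie representation, and we describe the Young quotients of the tree complex.
\end{abstract}
\maketitle

\section{Introduction}

Let $T_n$ be the complex of trees with $n$ labelled leaves. Its points are metric trees without vertices of valence two whose internal edges have total length one. For $n\ge4$ it has the homotopy type of a wedge of $(n-2)!$ spheres of dimension $n-4$ \cite{RW}. Let $\Pi_m$ be the poset of partitions of an $m$-element set, with the finest and the coarsest partition removed. Choosing one leaf as a root gives a $\Sigma_{n-1}$-equivariant homeomorphism \cite[Proposition 2.7]{Ro}
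\begin{equation}\label{eq:root}
T_n\cong|\Pi_{n-1}|.
\end{equation}
Thus the whole of $\Sigma_n$ acts on $|\Pi_{n-1}|$.

Arone's branching rule \cite{Ar} splits this space equivariantly for the proper Young subgroups of $\Sigma_{n-1}$. Viewed in $\Sigma_n$, these are Young subgroups with a block of size one. The purpose of this paper is to remove that hypothesis.

For a nonzero tuple $\nu=(m_1,\dots,m_k)$ of non-negative integers with sum $m$, let
\[
b(\nu)=\frac1m\sum_{e\mid\gcd(\nu)}\mu(e)\binom{m/e}{m_1/e,\dots,m_k/e}
\]
be Witt's number. We put $b(\nu/d)=0$ unless $d$ divides every $m_i$. Let $e_i$ be the $i$-th unit vector. Let $K_d$ be the $(d-3)$-skeleton of the simplex with vertex set $\mathbf d=\{1,\dots,d\}$, so that $K_2=\emptyset$. We use two families of pointed $\Sigma_d$-spaces of dimension $n-4$:
\begin{align*}
P_{n,d}&=\Sigma^{-1}S^{n-1-d}\wedge|\Pi_d|^\diamond
 &&(d\mid n-1,\quad 2\le d<n-1),\\
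Q_{n,d}&=S^{n-2d}\wedge|\Pi_d|^\diamond\wedge K_d^\diamond
 &&(d\mid n,\quad 2\le d<n).
\end{align*}

\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $\lambda=(n_1,\dots,n_k)$ have sum $n$, with $1\le n_i\le n-2$ for all $i$. Put $G=\Sigma_{n_1}\times\dots\times\Sigma_{n_k}$. There is a $G$-equivariant homotopy equivalence
\begin{multline*}
T_n\simeq
\bigvee_{i=1}^k\ \bigvee_{d\ge2}\ \bigvee_{b((\lambda-e_i)/d)}G_+\wedge_{\Sigma_d}P_{n,d}\\
\vee\ \bigvee_{d\ge2}\ \bigvee_{b(\lambda/d)}G_+\wedge_{\Sigma_d}Q_{n,d}
\ \ \vee\ \ \bigvee_{r(\lambda)}G_+\wedge S^{n-4},
\end{multline*}
where
\[
r(\lambda)=\sum_{i=1}^k b(\lambda-e_i)-\sum_{d\ge1}b(\lambda/d)\ \ge0.
\]
\end{theorem}

The terms are to be read as follows. The symbol $X^\diamond$ is the unreduced suspension, based at one pole. The sphere $S^{ld}$ is the compactification of $l$ copies of the permutation representation $\R^d$. Removing one trivial summand gives $\Sigma^{-1}S^{ld}$. In a summand of type $Q$, the group $\Sigma_d$ acts on each block as on a union of copies of $\mathbf d$. In the $i$-th family of summands of type $P$, it fixes one element of the $i$-th block, called the \emph{root}, and acts in this way on the other elements. These conditions determine the embeddings $\Sigma_d\to G$ up to conjugacy.

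The inequality $n_i\le n-2$ excludes only the groups $\Sigma_n$ and $\Sigma_{n-1}$. They fix no point of $T_n$. So the theorem covers every Young subgroup for which $T_n$ has an invariant basepoint. No suspension or localization is involved.

\begin{examples}
If $n_k=1$, there are no summands of type $Q$, and those of type $P$ all have $i=k$. By \eqref{eq:root} we recover the main theorem of \cite{Ar}.

If $\lambda$ and all the $\lambda-e_i$ have greatest common divisor $1$, only free spheres occur. For instance, $T_8\simeq(\Sigma_5\times\Sigma_3)_+\wedge S^4$.

For $\lambda=(3,3)$ and $\lambda=(4,4)$, only the new summands occur:
\begin{align*}
T_6&\simeq G_+\wedge_{\Sigma_3}(\mathbf 3^\diamond\wedge\mathbf 3^\diamond),\\
T_8&\simeq G_+\wedge_{\Sigma_2}S^4\ \vee\ G_+\wedge_{\Sigma_4}(|\Pi_4|^\diamond\wedge K_4^\diamond).
\end{align*}
For $\lambda=(6,4)$ all three kinds occur. There is one summand induced from $P_{10,3}$, there are two induced from $Q_{10,2}$, and there is one free summand.
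\end{examples}

The closest earlier results are those of \cite{Ar} and of Arone and Brantner \cite[Theorem 5.10]{AB}, who showed that the rooted rule is given by a simple equivalence. For the action of $\Sigma_n$ on $T_n$, Robinson and Whitehouse computed the character of the homology \cite{RW}. Whitehouse \cite{Wh} found an integral exact sequence, which also follows from work of Sundaram \cite{Su}. In terms of the cyclic Lie representation $\CLie_n=\widetilde\HH^{n-4}(T_n;\Z)\otimes\sgn$, it reads
\[
0\to\CLie_n\to\Ind_{\Sigma_{n-1}}^{\Sigma_n}\Lie_{n-1}\to\Lie_n\to0.
\]
Together with the rooted rule, this expresses the restriction of $\CLie_n$ to $G$ as a formal difference of known modules. Theorem \ref{thm:main} gives an actual direct sum decomposition over $\Z$ (Corollary \ref{cor:lie}).

The proof uses the rooted rule. It begins by trading some of the leaves for a configuration of points on a star graph. This step adapts two ideas from the study of tropical moduli spaces: the contractibility of the locus of repeated markings, due to Chan, Galatius and Payne \cite{CGP}, and the homotopy invariance and two-term chain complex of compactified configuration spaces of graphs, as in Bibby, Chan, Gadish and Yun \cite{BCGY}. When there is a root, the configuration space splits into spheres, and one obtains the symmetry breaking theorem of \cite{AB}. Without a root this splitting is not available. We instead construct maps to the non-free summands, prove by a triangularity argument that they are jointly surjective on integral homology, and obtain the free summands by obstruction theory.

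As in the rooted case, the theorem passes to orbit spaces. Write $\Sigma_\nu$ for the Young subgroup with block sizes $\nu$. The following is proved in Section \ref{sec:orbits}.

\begin{proposition}\label{prop:orbits}
For $\lambda$ as in Theorem \ref{thm:main} and $j<n-4$, there is an isomorphism of integral homology groups
\[
\widetilde\HH_j(T_n/\Sigma_\lambda)\cong
\widetilde\HH_j(|\Pi_n|/\Sigma_\lambda)\oplus
\bigoplus_{i=1}^k\widetilde\HH_j(|\Pi_{n-1}|/\Sigma_{\lambda-e_i}).
\]
\end{proposition}

The quotients on the right are those whose homology with field coefficients is computed in \cite{AB}. Related chain complexes of trees with repeated labels were studied by Conant, Schneiderman and Teichner \cite{CST}.

\begin{remark}
The theorem has two limitations. Our equivalence is not a single collapse map, and we do not claim that it is simple. Also, the theorem does not treat transitive subgroups of $\Sigma_n$. The natural attempt to reach such groups is to pass from $G$ to its normalizer, but the splitting need not survive this passage. See Example \ref{ex:normalizer}.
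\end{remark}

\subsubsection*{Organization of the paper}
Section \ref{sec:prelim} collects background and proves a criterion for splitting off free spheres. In Section \ref{sec:elim} we replace leaves by configurations. Section \ref{sec:bal} contains the triangularity argument. We construct the collapse maps in Section \ref{sec:collapse}, study their fixed points in Section \ref{sec:fixed}, and prove the theorem in Section \ref{sec:proof}. The last two sections give the applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partition complexes and necklaces}
The \emph{content} of a coloured finite set is the tuple of sizes of its colour classes. Its \emph{Young group} consists of the permutations that preserve colours. We use the rooted branching rule \cite{Ar}, \cite[Theorem 5.10]{AB} in the following form.

\begin{theorem}[Arone]\label{thm:arone}
Let $R$ be a coloured set with $m\ge2$ elements, content $\nu$ and Young group $J$. There is a pointed $J$-equivalence
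\[
|\Pi_R|^\diamond\simeq
\bigvee_{d\ge2}\ \bigvee_{b(\nu/d)}J_+\wedge_{\Sigma_d}(S^{m-d}\wedge|\Pi_d|^\diamond)
\ \vee\ \bigvee_{b(\nu)}J_+\wedge S^{m-2}.
\]
If $m\ge3$ and at least two colours occur, then $|\Pi_R|$ is $J$-equivalent to the wedge obtained by desuspending each sphere once.
\end{theorem}

If $m=2$ or there is only one colour, the statement is a tautology. Comparing ranks gives
\begin{equation}\label{eq:rank}
(m-1)!=|J|\sum_{d\ge1}b(\nu/d)/d.
\end{equation}

By \cite[Lemma 7.1]{Ar}, the space $|\Pi_R|^H$ is contractible if $H$ has two non-isomorphic orbits on $R$. With \eqref{eq:root}, this has the following consequence.

\begin{lemma}\label{lem:two}
Let $H$ be a non-trivial permutation group. If $H$ fixes an element of $R$, then $|\Pi_R|^H$ is contractible. If $H\subset\Sigma_n$ fixes two leaves, then $T_n^H$ is contractible.
\end{lemma}

The number $b(\nu)$ counts the primitive necklaces of content $\nu$, that is, the cyclic words without rotational symmetry \cite{Re}. Declare some colours to be \emph{terminal}. A \emph{syllable} is a possibly empty word in the other colours, followed by one terminal colour. Suppose that $\nu$ involves a terminal colour. Cutting a necklace after each terminal letter gives a necklace of syllables, and preserves primitivity. Hence
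\begin{equation}\label{eq:lazard}
b(\nu)=\sum_\sigma b(\sigma).
\end{equation}
Here $\sigma$ runs over the multisets of syllables of total content $\nu$, each regarded as a tuple of multiplicities. This is the counting form of Lazard elimination.

\subsection{Equivariant topology}
The spaces that we define by coordinates are semialgebraic, so compact pairs among them are finite $G$-CW pairs. We write $U^+$ for the one-point compactification of $U$. An open subset $V\subset U$ gives a collapse map $U^+\to V^+$, which is the quotient by $(U\setminus V)^+$.

Call a locally compact $G$-space \emph{half-open} if it has a finite filtration by closed invariant subspaces whose successive differences have the form $W\times[0,\infty)$, with trivial action on the second factor. The compactification of a half-open space is $G$-contractible, by induction on the filtration. So $U^+\to V^+$ is a $G$-equivalence whenever $U\setminus V$ is half-open.

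For a pointed $G$-complex $X$, let $X^\sing$ consist of the basepoint and the points with non-trivial stabilizer. For maps of $\Z G$-modules, write $f\equiv f'$ if $f-f'$ factors through a finitely generated projective module. Since $\Hom_G(-,\Z G)\cong\Hom_\Z(-,\Z)$, we have the following extension property. If $B\subset B'$ are finitely generated modules and $B'/B$ is torsion-free, then every map from $B$ to a finitely generated projective module extends to $B'$.

\begin{lemma}\label{lem:proj}
Let $X$ be a finite pointed $G$-complex with $X^H$ contractible for every $H\ne1$. Suppose that its reduced homology is torsion-free and concentrated in degree $N$. Then $\widetilde\HH_N(X)$ is a stably free $\Z G$-module.
\end{lemma}

\begin{proof}
The space $X^\sing$ is covered by the $X^H$ with $H\ne1$, and all their intersections are contractible. So it is contractible. The homology of $X$ is therefore computed by $C_*(X,X^\sing)$, a bounded complex of finitely generated free modules. This complex splits below degree $N$ by projectivity, and above degree $N$ by the extension property.
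\end{proof}

Call a finite pointed $G$-complex \emph{$N$-spherical} if it is $(N-1)$-connected and has dimension at most $N$. For such a complex we write $\Ht(X)=\widetilde\HH_N(X;\Z)$.

\begin{proposition}\label{prop:criterion}
Let $G$ be a product of symmetric groups, and let $\phi\colon Y\to X$ be a pointed $G$-map of $N$-spherical complexes, with $N\ge2$. Assume that:
\begin{enumerate}
\item $\phi^H$ is a homotopy equivalence for every $H\ne1$;
\item there is a surjection of modules $\psi\colon\Ht(X)\to\Ht(Y)$ with $\psi\phi_*\equiv1$;
\item $\HH_N(Y^\sing;\F_p)=0$ for every prime $p$.
\end{enumerate}
Then $X$ is $G$-equivalent to the wedge of $Y$ and copies of $G_+\wedge S^N$.
\end{proposition}

\begin{proof}
The map $1-\psi\phi_*$ factors through a projective module, and $\psi$ is onto. So $1-\psi\phi_*=\psi\delta$ for some $\delta\colon\Ht(Y)\to\Ht(X)$ with $\delta\equiv0$.

By (3), the map $\Ht(Y)\to C_N(Y,Y^\sing)$ is injective modulo every prime. Thus it is injective with torsion-free cokernel. By the extension property, $\delta$ extends to an equivariant cochain
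\[
C_N(Y,Y^\sing)\to\Ht(X)=\pi_N(X).
\]
Alter $\phi$ on the free $N$-cells by this cochain. This does not change $\phi$ on $Y^\sing$, and it replaces $\phi_*$ by $\phi_*+\delta$. We may therefore assume that $\psi\phi_*=1$.

Now $\Ht(X)=\phi_*\Ht(Y)\oplus\ker\psi$. Lemma \ref{lem:proj}, applied to the mapping cone of $\phi$, shows that $\ker\psi$ is stably free. By Jacobinski's cancellation theorem \cite[\S51]{CR}, finitely generated stably free $\Z G$-modules are free if no simple factor of $\mathbb QG$ is a totally definite quaternion algebra. Here all simple factors are matrix algebras over $\mathbb Q$, so $\ker\psi$ is free.

Represent a basis of $\ker\psi$ by maps $S^N\to X$. Together with $\phi$, they give a $G$-map $Y\vee\bigvee G_+\wedge S^N\to X$. It is a homology equivalence of simply connected complexes, and by (1) it is an equivalence on the fixed points of every $H\ne1$. So it is a $G$-equivalence.
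\end{proof}

\section{Eliminating leaves}\label{sec:elim}

For a finite set $L$ with $|L|\ge3$, let $\M_L$ be the space of metric trees with leaves $L$, with no condition on the total length. We regard each leaf as an infinite ray, called a \emph{leg}. The rest of the tree, together with the endpoints of the legs, is its \emph{core}. The space $\M_L$ is a cone. Its vertex is the star $\St_L$, a union of rays with a common centre.

If $U$ is a subset of a cone that is invariant under scaling, let $\PP U$ be the space of scaling orbits of its points other than the vertex. Then $T_L=\PP\M_L$ and $\M_L^+=T_L^\diamond$. Also $\St_L^+=L^\diamond$.

For finite sets $A$ and $R$, let $C_{A,R}$ be the space of injective maps $A\to\St_R$. The \emph{gap} of an element of $A$ is its distance to the next element in the direction of the centre, or to the centre if there is none.

An \emph{arrangement} of $A$ on $R$ is a distribution of $A$ into ordered, possibly empty lists $u=(u_r)_{r\in R}$. The \emph{chamber} $C_u$ consists of the configurations in which the list $u_r$ appears on the open ray $r$, reading outwards. The gaps identify $C_u$ with $\R_{>0}^A$, so $C_u^+$ is the permutation sphere $S^A$.

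The remaining configurations form \emph{walls}. A wall is specified by a pair $(x,v)$, where $x\in A$ lies at the centre and $v$ is an arrangement of $A\setminus x$. Let $x\cdot_rv$ be the arrangement obtained by putting $x$ at the start of $v_r$. The union $C_{x,v}$ of the wall and the chambers of the $x\cdot_rv$, for $r\in R$, is open. The position of $x$ and the other gaps give a homeomorphism
\begin{equation}\label{eq:wall}
C_{x,v}\cong\St_R\times\R_{>0}^{A\setminus x}.
\end{equation}

\begin{proposition}\label{prop:elim}
Let $L=R\sqcup A$. There are the following $\Sigma_R\times\Sigma_A$-equivalences.
\begin{enumerate}
\item If $|R|\ge3$, then $\M_L^+\simeq\M_R^+\wedge C_{A,R}^+$. Over $\M_R\times C_u$ this map is a homeomorphism, whose inverse attaches the leaves $A$ to the legs at the given points.
\item If $|R|\ge3$ and $|A|\ge2$, then $T_L\simeq\M_R^+\wedge(\PP C_{A,R})^+$.
\item If $|R|=2$ and $|A|\ge2$, then $T_L\simeq(\PP(C_{A,R}/\R))^+$, where $\R$ acts on the line $\St_R$ by translation.
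\end{enumerate}
\end{proposition}

\begin{proof}
For a tree $t$, let $E(t)$ be the space of the following pairs $(p,w)$. The function $w$ assigns a non-negative weight to each subset of $A$ of size at least two, and any two subsets of positive weight are nested or disjoint. The map $p\colon A\to t$ is constant on every subset of positive weight.

Suppose that $|R|\ge3$. A tree in $\M_L$ determines the subtree $t\in\M_R$ spanned by the legs $R$. It also determines an element of $E(t)$: the map $p$ records where each leaf of $A$ branches off $t$, and $w$ records the lengths of the internal edges outside $t$. This identifies $\M_L$ with the space of triples $(t,p,w)$.

Let $\kappa_t\colon t\to\St_R$ collapse the core. Let $\iota_t\colon\St_R\to t$ map the ray $r$ isometrically onto the geodesic that starts at the metric centre of the core and runs out along the leg $r$. Both composites are homotopic to the identity along geodesics. These maps and homotopies are continuous in $t$ and equivariant, and they commute with scaling. They are identities when $t$ is the star. Composing $p$ with them gives an equivariant homotopy equivalence of cones
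\[
\M_L\to\M_R\times E(\St_R).
\]
No point other than the vertex is ever moved to the vertex. We therefore get equivalences of the compactifications, and also after applying $\PP$. If $|A|\le1$, then $E(\St_R)=C_{A,R}$, and (1) follows.

Suppose that $|A|\ge2$. Let $Z_j\subset\PP(\M_R\times E(\St_R))$ be the closed subset where $p$ takes at most $j$ values, and put $Z=Z_{|A|-1}$. The complement of $Z$ is $\PP(\M_R\times C_{A,R})\cong\M_R\times\PP C_{A,R}$. Both (1) and (2) follow once we know that $Z$ is equivariantly contractible.

On $Z_1$ the weight $w(A)$ is unconstrained. So $Z_1$ is a cone whose apex is the invariant point with $w(A)$ as its only nonzero coordinate. On $Z_j\setminus Z_{j-1}$, for $2\le j<|A|$, normalize the scale so that $p(A)$ has diameter one. The weights of the non-singleton fibres of $p$ are then unconstrained, and their minimum splits off a factor $[0,\infty)$. Thus $Z\setminus Z_1$ is half-open, and $Z\simeq Z/Z_1$ is contractible.

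If $|R|=2$, then $t$ is a line and $\M_L=E(\St_R)/\R$. The same argument for $Z$ proves (3).
\end{proof}

The case $|A|=1$ of the proof gives a formula for the full symmetric group. On rational homology it is an identity of Getzler and Kapranov \cite{GK}.

\begin{corollary}\label{cor:join}
For $|R|\ge3$ there are $\Sigma_R$-equivalences
\[
|\Pi_R|\simeq T_R*R,\qquad|\Pi_R|^\diamond\simeq\M_R^+\wedge R^\diamond,
\]
where $*$ is the join. In particular, $T_R^H\simeq|\Pi_R|^H$ if $H$ fixes no leaf.
\end{corollary}

\begin{example}\label{ex:normalizer}
For $\lambda=(2,2,1)$, Theorem \ref{thm:main} splits $T_5\cong|\Pi_4|$ into summands whose homology has ranks $2$ and $4$. The normalizer of $G$ contains the normal Klein four-group $V$ of $\Sigma_4$. This group acts trivially on the three-point space $T_4$ and regularly on $\mathbf 4$. By Corollary \ref{cor:join}, $\HH_1(T_5;\F_2)$ is the sum of two copies of the augmentation ideal of $\F_2V$. This ideal has dimension $3$, and it is indecomposable because its socle is simple. By the Krull--Schmidt theorem there is no summand of dimension $2$. So the splitting does not extend to the normalizer.
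\end{example}

Once a root is chosen, the configuration space splits.

\begin{lemma}\label{lem:rooting}
The following collapse maps are equivalences, equivariantly for the stabilizer of $x$.
\begin{enumerate}
\item For $x\in R$, the map $C_{A,R}^+\to\bigvee_{u_x=\emptyset}C_u^+$.
\item For $x\in A$ and $|A|\ge2$, the map $(\PP C_{A,R})^+\to\bigvee_v(\PP C_{x,v})^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the complement of the chosen open set consists of the configurations that meet the closed ray $x$. Call this ray \emph{marked}. In (2), the complement consists of the configurations in which $x$ lies on an open ray and another element lies on the closed segment from the centre to $x$. Call the closure of this ray marked.

In both cases, the configurations in the complement with at least $j$ elements on the marked ray form a closed subset. Consider those with exactly $j$. The gap of the innermost element on the marked ray ranges over $[0,\infty)$, and all other gaps range independently over $\R_{>0}$. In (2) we normalize the sum of the other gaps to be one. So the complement is half-open.
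\end{proof}

Let $R=I\sqcup B$ with $|I|\ge2$, and let $x$ be an extra leaf. Apply Proposition \ref{prop:elim}(1) and Lemma \ref{lem:rooting}(1) to $(I\cup x)\sqcup B$. We obtain a $\Sigma_I\times\Sigma_B$-equivalence
\begin{equation}\label{eq:breaking}
|\Pi_R|^\diamond=\M_{R\cup x}^+\xrightarrow{\ \simeq\ }\bigvee_u|\Pi_I|^\diamond\wedge S^B,
\end{equation}
where $u$ runs over the arrangements of $B$ on $I$. It is the collapse onto the trees obtained from a tree in $\M_{I\cup x}$ by attaching the elements of $B$ at distinct points of the open legs $I$. This is a form of \cite[Theorem 5.15]{AB}.

\section{From trees to balanced functions}\label{sec:bal}

Let $M$ be an abelian group, and let $A\ne\emptyset$. For $I\subset R$, let $M_0^I\subset M^R$ consist of the tuples that are supported on $I$ and have sum zero. An $M$-valued function $f$ on the arrangements of $A$ on $R$ is \emph{balanced} if
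\[
f_{x,v}:=\bigl(f(x\cdot_rv)\bigr)_{r\in R}
\]
lies in $M_0^R$ for every wall $(x,v)$.

Orient the rays outwards and order $A$. This orients the chambers, and all chambers adjacent to a given wall then induce the same orientation on it. So the balanced functions are the top-dimensional cellular cycles of $C_{A,R}^+$ with coefficients in $M$. The same is true for $(\PP C_{A,R})^+$ when $|A|\ge2$.

Take $M=\Ht(\M_R^+)$. By Proposition \ref{prop:elim} and the K\"unneth formula, $\Ht(\M_{R\sqcup A}^+)$ is the group of balanced functions. The value $f(u)$ is the restriction of a cycle to the open set of trees $\M_R\times C_u$. In particular, for $A=\{x\}$ we get
\begin{equation}\label{eq:sumzero}
\Ht(|\Pi_R|^\diamond)=M_0^R.
\end{equation}
Here the $r$-th component of a cycle is its restriction to the trees in which $x$ is attached to the open leg $r$.

For an arrangement $v$, let $I(v)\subset R$ be the set of $r$ for which $v_r$ has maximal length. Call this length the \emph{height} of $v$. Call $v$ \emph{tied} if $|I(v)|\ge2$.

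\begin{lemma}\label{lem:triangular}
Let $M$ be any abelian group. For each wall $(x,v)$, let $\theta_{x,v}\colon M_0^R\to N_{x,v}$ be a homomorphism whose restriction to $M_0^{I(v)}$ is onto. Then there is a balanced function $f$ with arbitrarily prescribed values $f(u)$ for all tied $u$, and arbitrarily prescribed values $\theta_{x,v}(f_{x,v})$ for all walls.
\end{lemma}

\begin{proof}
Give $f$ its prescribed values on the tied arrangements. The other arrangements are exactly the $x\cdot_rv$ with $r\in I(v)$. This expression is unique, since $r$ must index the longest list and $x$ must be its first element.

Treat the walls in order of increasing height of $v$. If $r\notin I(v)$, then $x\cdot_rv$ has the same height as $v$. It is either tied or associated with an earlier wall, so $f(x\cdot_rv)$ is already defined. If $r\in I(v)$, then $f(x\cdot_rv)$ is not yet defined. Choose these values so that $f_{x,v}$ has sum zero. Then add an element of $M_0^{I(v)}$ so that $\theta_{x,v}(f_{x,v})$ takes its prescribed value.
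\end{proof}

An arrangement $u$ of a coloured set $A$ on a coloured set $R$ refines the colouring of $R$. The new colour of $r$ is the syllable formed by the colours of the list $u_r$, followed by the old colour of $r$. Consider the action of the product of the two Young groups on arrangements. Its orbits correspond to multisets of syllables. The stabilizer of $u$ maps isomorphically onto the Young group of the refined colouring.

The next lemma supplies the maps $\theta_{x,v}$ that we will use.

\begin{lemma}\label{lem:adapted}
Let $R$ be a coloured set with $|R|\ge3$, let $M=\Ht(\M_R^+)$, and let $I$ be a non-empty union of colour classes. Let $W$ be the wedge of the summands with $d\ge2$ in Theorem \ref{thm:arone}. The equivalence in that theorem can be chosen so that the projection
\[
\theta\colon M_0^R=\Ht(|\Pi_R|^\diamond)\to\Ht(W)
\]
maps $M_0^I$ onto $\Ht(W)$.
\end{lemma}

\begin{proof}
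If $I=R$, any choice works. If $|I|=1$, then $W$ is a point. So assume that $|I|\ge2$ and that $B=R\setminus I$ is not empty.

Start with \eqref{eq:breaking}. For one arrangement $u$ in each orbit, decompose $|\Pi_I|^\diamond$ under the stabilizer of $u$ by Theorem \ref{thm:arone}, and then induce. By \eqref{eq:lazard}, with the colours of $I$ terminal, the result has the summands and multiplicities of Theorem \ref{thm:arone} for $R$. This is our choice of equivalence.

If $u$ is not tied, the refined colouring of $I$ has a class of size one, so $u$ contributes only free summands. Put $M'=\Ht(|\Pi_I|^\diamond)$. Cycles of $\M_{R\cup x}^+$ are $M'$-valued balanced functions on the arrangements of $B$ on $I\cup x$. The surjection $\theta$ depends only on their values at tied arrangements on $I$.

Prescribe such values. Lemma \ref{lem:triangular}, with all $N_{x,v}$ zero, extends them to a balanced function on the arrangements of $B$ on $I$. Extend this function by zero to the arrangements on $I\cup x$ with $u_x\ne\emptyset$. It remains balanced, so it defines a cycle $z$. We must show that $z\in M_0^I$. In other words, the component $z_y\in\Ht(\M_R^+)$ in \eqref{eq:sumzero} must vanish for every $y\in B$.

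Regard $y$ as the root of $\M_R$. By \eqref{eq:breaking} for $I\sqcup(B\setminus y)$, the cycle $z_y$ is determined by its restriction to the trees obtained from $\M_{I\cup y}$ by attaching the elements of $B\setminus y$ at distinct points of the open legs $I$. Attach $x$ to the leg $y$ of such a tree. The result can equally be described by attaching $y$ to the leg $x$. It therefore lies in $\M_{I\cup x}\times C_u$ for an arrangement with $u_x=(y)$. The cycle $z$ vanishes there, so $z_y=0$.
\end{proof}

\section{The collapse maps}\label{sec:collapse}

In this section and the next, $\lambda$ and $G$ are as in Theorem \ref{thm:main}, all $n_i$ are at least $3$, and the theorem is assumed for fewer than $n$ leaves. Let $R$ be the first block and $A$ the union of the other blocks. Put
\[
N=n-4\ge2,\qquad X=\M_R^+\wedge(\PP C_{A,R})^+,\qquad M=\Ht(\M_R^+).
\]
By Proposition \ref{prop:elim}, the space $X$ is $N$-spherical and $G$-equivalent to $T_n$. We write $G_u$ and $G_x$ for the stabilizers of an arrangement $u$ and of a leaf $x$.

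\subsection{The new summand}
Call an arrangement $u$ \emph{uniform} if all its lists have the same word of colours. In that case the lists are non-empty and $G_u=\Sigma_d$, where $d=|R|$. For $s\in R$, let $x_s$ be the first element of $u_s$, and let $v^s$ be obtained from $u$ by deleting $x_s$. Define the open set
\[
U_u=\bigcup_{s\in R}C_{x_s,v^s}.
\]
It consists of $C_u$, of $d$ walls, and of $d(d-1)$ further chambers.

\begin{lemma}\label{lem:atom}
For uniform $u$, there is a $\Sigma_d$-equivalence
\[
\M_R^+\wedge(\PP U_u)^+\simeq Q_{n,d}.
\]
\end{lemma}

\begin{proof}
Given a configuration in $U_u$, let $y_s\in\St_R$ be the point that lies on the same ray as $x_s$ and whose distance from the centre is the gap of $x_s$. The points $y_s$ and the other $n-2d$ gaps give a homeomorphism $U_u\cong\R_{>0}^{n-2d}\times U$. Here $U\subset(\St_R)^R$ is defined by the condition that $y_s$ lies on the open ray $s$ for all but at most one $s$. By Corollary \ref{cor:join}, it suffices to prove that $(\PP U)^+\simeq K_d^\diamond\wedge R^\diamond$.

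Let $U_0\subset U$ be the closed subset where every $y_s$ lies on the closed ray $s$. Then $\PP U_0$ is the set of points of the simplex with at most one zero coordinate. Hence
\[
D_0:=(\PP U_0)^+=\Delta^{d-1}/K_d\simeq K_d^\diamond.
\]
For $t\in R$, let $U_t\supset U_0$ be the closed subset where every $y_s$ lies on the closed ray $s$ or the closed ray $t$. The sets $U_t$ cover $U$, and any two of them meet in $U_0$.

For $s\ne t$, record a point $y_s$ on the ray $t$ as a negative number. This identifies $U_t$ with
\[
\{y\in\R^R: y_t\ge0,\text{ and at most one coordinate is}\le0\}.
\]
So $D_t:=(\PP U_t)^+$ is the quotient of the hemisphere $y_t\ge0$ by the subset $F$ where at least two coordinates are non-positive. Let $y^0$ have $t$-th coordinate $0$ and all other coordinates $-1$. The segment from a point of $F$ to $y^0$ keeps two non-positive coordinates, and it avoids the origin because $-y^0$ has only one. Thus $F$ is contractible, equivariantly for the stabilizer of $t$. The hemisphere is also equivariantly contractible, and hence so is $D_t$.

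The space $(\PP U)^+$ is the union of the $D_t$ along $D_0$. It is therefore $\Sigma_d$-equivalent to $D_0$ with one cone attached for each $t\in R$. This is $D_0\wedge R^\diamond$.
\end{proof}

\subsection{Summands with no root or with a root in $R$}
Consider the sets $U_u$ for uniform $u$, and the chambers $C_u$ for the other tied $u$. They are open and are permuted by $G$. They are also pairwise disjoint. Indeed, a chamber of $U_u$ other than $C_u$ is not tied, and it determines its wall $(x_s,v^s)$ as in the proof of Lemma \ref{lem:triangular}. The wall determines $u$, because $s$ indexes the unique shortest list of $v^s$. We obtain a collapse map
\begin{equation}\label{eq:collapse}
X\to\bigvee_{u\text{ uniform}}\M_R^+\wedge(\PP U_u)^+
\ \vee\bigvee_{\substack{u\text{ tied,}\\ \text{not uniform}}}\M_R^+\wedge\Sigma^{-1}S^A.
\end{equation}

Suppose that $u$ is tied and not uniform. Decompose $\M_R^+=T_R^\diamond$ under $G_u$ by the suspension of Theorem \ref{thm:main}. Two contents of the refined colouring are not covered by the theorem, and both are immediate. For $(|R|-1,1)$, we regard $\M_R^+=|\Pi_{|R|-1}|^\diamond$ as a single summand of type $P$. For $(1,1,1)$, we have the single free summand $S^0$. In both cases the multiplicities agree with the formula in the theorem.

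Keep the summands of type $Q$, and those summands of type $P$ whose root $r$ has $u_r=\emptyset$. Collapse all the others. For a summand that is kept, $A$ is a union of copies of $\mathbf d$ as a $\Sigma_d$-set. Smashing with $\Sigma^{-1}S^A$ therefore turns it into a summand induced from $Q_{n,d}$ or $P_{n,d}$.

Do this for one $u$ in each orbit, use Lemma \ref{lem:atom} for uniform $u$, and induce. Composing with \eqref{eq:collapse} gives a $G$-map
\[
c\colon X\to Y'.
\]

To count the summands of $Y'$, let the first colour be terminal, and let $\sigma$ run over the multisets of syllables of total content $\lambda$. For $d\ge2$, the number of summands induced from $Q_{n,d}$ is
\[
\sum_\sigma b(\sigma/d)=b(\lambda/d).
\]
Here we use \eqref{eq:lazard} and two observations. If $d$ divides $\sigma$, then the arrangement is tied. If the arrangement is uniform, then $b(\sigma/d)$ is $1$ for $d=|R|$ and $0$ otherwise, in agreement with Lemma \ref{lem:atom}.

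For the summands of type $P$, delete the syllable of the root, which has length one. If $d$ divides the remaining multiset, then the arrangement is tied and not uniform. By \eqref{eq:lazard} again, there are $b((\lambda-e_1)/d)$ summands induced from $P_{n,d}$.

\subsection{Summands with a root in $A$}
Let $x\in A$ lie in the $i$-th block. Lemma \ref{lem:rooting}(2), formula \eqref{eq:wall} and Corollary \ref{cor:join} give a $G_x$-equivalence
\[
X\simeq\bigvee_v|\Pi_R|^\diamond\wedge\Sigma^{-1}S^{A\setminus x}.
\]
On homology it sends $f$ to $(f_{x,v})_v$, up to signs.

The set $I(v)$ is a union of classes of the colouring of $R$ refined by $v$. Decompose the $v$-th copy of $|\Pi_R|^\diamond$ by Lemma \ref{lem:adapted} with $I=I(v)$, and let $\theta_{x,v}$ be the resulting projection. Make this choice for one wall in each $G$-orbit, and transport it to the others. We get a $G_x$-equivalence
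\[
X\simeq Y_x\vee\bigvee(G_x)_+\wedge S^N.
\]
By \eqref{eq:lazard}, the space $Y_x$ has $b((\lambda-e_i)/d)$ summands induced from $P_{n,d}$ for each $d\ge2$, and no others.

Let $c_x\colon X\to Y_x$ and $j_x\colon Y_x\to X$ be the projection and the inclusion, chosen compatibly with the action of $G$ on $A$. Then $Y''=\bigvee_{x\in A}Y_x$ is a $G$-space, and the $j_x$ define a $G$-map $j\colon Y''\to X$. The space
\[
Y=Y'\vee Y''
\]
is exactly the wedge of the summands of types $P$ and $Q$ in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:onto}
The homomorphism $\psi\colon\Ht(X)\to\Ht(Y)$ with components $c_*$ and $(c_x)_*$, for $x\in A$, is surjective.
\end{proposition}

\begin{proof}
Let $f$ be a balanced function. The components of $\psi(f)$ are of three kinds:
\begin{enumerate}
\item for each tied $u$ that is not uniform, the image of $f(u)$ under a surjection;
\item for each wall, the element $\pm\theta_{x,v}(f_{x,v})$;
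\item for each uniform $u$, the restriction of $f$ to the chambers of $U_u$, in the group of functions on these chambers that are balanced at the $d$ walls of $U_u$.
\end{enumerate}

Consider a wall $(x_s,v^s)$ of some $U_u$. The element $s$ forms a colour class of size one for $v^s$, so the target in (2) is zero. For such a wall, choose $t\ne s$ and replace $\theta_{x_s,v^s}$ by the projection $M_0^R\to M^{R\setminus\{s,t\}}$. Since $I(v^s)=R\setminus s$, this projection restricts to an isomorphism on $M_0^{I(v^s)}$. An element of the target in (3) is determined by its value at $u$ and by these $d$ projections.

By Lemma \ref{lem:triangular}, all these data can be prescribed simultaneously.
\end{proof}

\section{Fixed points}\label{sec:fixed}

\begin{lemma}\label{lem:fixed}
Let $H$ be a non-trivial subgroup of $G$.
\begin{enumerate}
\item If $H$ fixes no element of $A$, then $c^H$ is an equivalence and $(Y'')^H$ is a point.
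\item If $H$ fixes an element of $A$, then $j^H$ is an equivalence and $(Y')^H$ is contractible.
\item If $H$ fixes a point of $Y'$ other than the basepoint, then $c^H$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $H$ preserves no summand $Y_x$, so $(Y'')^H$ is a point. An $H$-fixed configuration has no element at the centre, so it lies in an $H$-invariant chamber $C_u$. A unique longest list of $u$ would be fixed elementwise, so $u$ is tied. Hence \eqref{eq:collapse} is a homeomorphism on $H$-fixed points.

It remains to consider the summands that were collapsed afterwards. A non-basepoint of such a summand has a stabilizer that is either trivial or fixes a root $r$ with $u_r\ne\emptyset$. In the second case the stabilizer fixes the elements of $u_r$. So none of these points is fixed by $H$.

(2) The space $(Y'')^H$ is the wedge of the $Y_x^H$ over the elements $x\in A$ fixed by $H$. Each $j_x^H$ is an equivalence. If there is one such $x$, it follows that $j^H$ is an equivalence. If there are several, then $X^H$ and all these $Y_x^H$ are contractible by Lemma \ref{lem:two}.

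The space $(Y')^H$ is a wedge of spaces $P_{n,d}^{H'}$ and $Q_{n,d}^{H'}$, where $H'\subset\Sigma_d$ is conjugate to $H$. In each case $A$ is a union of copies of $\mathbf d$, so $H'$ fixes an element of $\mathbf d$. By Lemma \ref{lem:two}, the smash factor $(|\Pi_d|^\diamond)^{H'}$ is contractible.

(3) By (1), we may assume that $H$ fixes some $x\in A$. We have $H\subset G_u$ for some arrangement $u$. So $H$ also fixes the element $r\in R$ with $x\in u_r$. Then $X^H$ is contractible by Lemma \ref{lem:two}, and $(Y')^H$ is contractible by (2).
\end{proof}

\begin{lemma}\label{lem:sing}
We have $\HH_N(Y^\sing;\F_p)=0$ for every prime $p$.
\end{lemma}

\begin{proof}
It suffices to treat each $\Sigma_d$-space $P_{n,d}$ and $Q_{n,d}$. If $\Sigma_d$ acts faithfully on the sphere factor, the singular set has dimension less than $N$. This leaves $Q_{2d,d}=|\Pi_d|^\diamond\wedge K_d^\diamond$, where $d\ge3$ because $n\ge6$.

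Subdivide $K_d$ barycentrically. The stabilizer of a top cell $\omega$ of $K_d^\diamond$ is then generated by a transposition $\tau_\omega$. A top-dimensional mod $p$ cycle of $Q_{2d,d}$ has the form $\sum_\omega z_\omega\otimes\omega$, where each $z_\omega$ is a top-dimensional cycle of $|\Pi_d|^\diamond$. If the cycle is supported on the singular set, then $z_\omega$ is supported on the fixed set of $\tau_\omega$. That set is contractible by Lemma \ref{lem:two}, so $z_\omega=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We argue by induction on $n$. We first obtain the decomposition with an unspecified number of free summands, and count these at the end.

\smallskip\noindent\emph{Case 1: some $n_i$ equals $1$.}
For $d\ge2$, the numbers $b(\lambda/d)$ and $b((\lambda-e_l)/d)$ with $l\ne i$ all vanish. The decomposition follows from \eqref{eq:root} and Theorem \ref{thm:arone} for the content $\lambda-e_i$.

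\smallskip\noindent\emph{Case 2: some $n_i$ equals $2$.}
Let $R$ be this block and $A$ its complement. By Proposition \ref{prop:elim}(3), $T_n$ is equivalent to a wedge of spheres of dimension $n-4$, indexed by the linear orders on $A$. The coordinates on each sphere are the $n-3$ distances between consecutive elements, up to scaling.

The transposition of $R$ reverses the order. So an order has trivial stabilizer unless its word of colours is a palindrome. In that case the stabilizer is a copy of $\Sigma_2$, which reverses the list of distances. The sphere is then $Q_{n,2}$ if $n$ is even. If $n$ is odd it is $P_{n,2}$, with the middle element as root.

A palindrome is determined by its first half and its middle letter, if there is one. Appending the colour $i$ to the first half gives a necklace in which this colour occurs once, and such a necklace is primitive. So there are $b(\lambda/2)$ palindromes of even length, and $b((\lambda-e_l)/2)$ with middle colour $l\ne i$. All other multiplicities of types $P$ and $Q$ in the theorem vanish because $n_i=2$.

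\smallskip\noindent\emph{Case 3: all $n_i$ are at least $3$.}
We apply Proposition \ref{prop:criterion} to the spaces $X$ and $Y$ of Section \ref{sec:collapse}.

By Lemma \ref{lem:fixed}(3) and induction over equivariant cells, there is a pointed $G$-map $\phi'\colon(Y')^\sing\to X$ such that $c\phi'$ is equivariantly homotopic to the inclusion. The remaining cells of $Y'$ are free and have dimension at most $N$, and $X$ is $(N-1)$-connected. So $\phi'$ extends to $Y'$. Put
\[
\phi=\phi'\vee j\colon Y\to X.
\]
Condition (1) of the criterion follows from Lemma \ref{lem:fixed}(1) and (2). Condition (3) is Lemma \ref{lem:sing}. The map $\psi$ is onto by Proposition \ref{prop:onto}. It remains to check that $\psi\phi_*\equiv1$. We do this on the components of $\Ht(Y')\oplus\Ht(Y'')$.

The map $c\phi'$ is homotopic to a map that is the identity on $(Y')^\sing$. Since $Y'$ is $(N-1)$-connected, we can arrange that it is also the identity on the $(N-1)$-skeleton. The difference cochain then factors $c_*\phi'_*-1$ through the free module $C_N(Y',(Y')^\sing)$.

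Next, $\Ht(Y'')$ is a sum of modules induced from groups $G_x$ with $x\in A$. By Lemmas \ref{lem:fixed}(2) and \ref{lem:proj}, the module $\Ht(Y')$ is projective over each $G_x$. By Frobenius reciprocity, a map in either direction between $\Ht(Y')$ and $\Ht(Y'')$ factors through a sum of the projective modules $\Ind_{G_x}^G\Ht(Y')$.

Finally, the endomorphism of $\Ht(Y'')=\bigoplus_x\Ht(Y_x)$ has matrix entries $(c_yj_x)_*$. The diagonal entries are identities. The off-diagonal part factors through a sum of copies of $\Ht(X)$ indexed by the ordered pairs $x\ne y$ in $A$. This is a sum of modules $\Ind_{G_x\cap G_y}^G\Ht(X)$, which are projective by Lemmas \ref{lem:two} and \ref{lem:proj}.

Thus $\psi\phi_*\equiv1$, and $T_n$ is equivalent to the wedge of $Y$ and free spheres.

\smallskip\noindent\emph{The number of free summands.}
Apply \eqref{eq:rank} to $\lambda-e_i$, multiply by $n_i$, and sum over $i$. Then subtract \eqref{eq:rank} for $\lambda$. Since $n(n-2)!-(n-1)!=(n-2)!$, we get
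\[
\frac{(n-2)!}{|G|}=\sum_{i=1}^k\sum_{d\ge1}\frac{b((\lambda-e_i)/d)}d-\sum_{d\ge1}\frac{b(\lambda/d)}d.
\]
The reduced homology of $T_n$ has rank $(n-2)!$, and that of $K_d^\diamond$ has rank $d-1$. So a summand of type $P$ contributes $|G|/d$, and a summand of type $Q$ contributes $|G|(1-1/d)$. The rank that remains is $|G|\,r(\lambda)$. Hence there are $r(\lambda)$ free summands, and in particular $r(\lambda)\ge0$. This proves Theorem \ref{thm:main}. \qed

\section{Application: the cyclic Lie representation}\label{sec:lie}

Let $V_d$ be the kernel of the sum map $\Z^d\to\Z$.

\begin{corollary}\label{cor:lie}
For $\lambda$ and $G$ as in Theorem \ref{thm:main}, there is an isomorphism of $\Z G$-modules
\begin{multline*}
\CLie_n\cong(\Z G)^{r(\lambda)}\oplus
\bigoplus_{i=1}^k\bigoplus_{d\ge2}\bigl(\Ind_{\Sigma_d}^G\Lie_d\bigr)^{b((\lambda-e_i)/d)}\\
\oplus\bigoplus_{d\ge2}\bigl(\Ind_{\Sigma_d}^G(\Lie_d\otimes V_d)\bigr)^{b(\lambda/d)},
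\end{multline*}
with the embeddings $\Sigma_d\to G$ of that theorem.
\end{corollary}

\begin{proof}
We have $\widetilde\HH^{d-3}(|\Pi_d|)\cong\Lie_d\otimes\sgn$; see for example \cite[Theorem 4.1]{Ro}. The exact sequence of the pair $(\partial\Delta^{d-1},K_d)$ gives $\widetilde\HH^{d-3}(K_d)\cong V_d\otimes\sgn$. So the reduced cohomology modules of $P_{n,d}$ and $Q_{n,d}$ are
\[
\Lie_d\otimes\sgn^{(n-1)/d}\qquad\text{and}\qquad\Lie_d\otimes V_d\otimes\sgn^{n/d}.
\]
In both cases the last factor is the restriction of the sign character of $\Sigma_n$. Take cohomology in Theorem \ref{thm:main} and tensor with that character.
\end{proof}

\section{Application: orbit spaces}\label{sec:orbits}

Dividing the equivalence of Theorem \ref{thm:main} by $G$ gives the following.

\begin{corollary}\label{cor:quotient}
There is a homotopy equivalence
\[
T_n/G\simeq
\bigvee_{i,\,d\ge2}\ \bigvee_{b((\lambda-e_i)/d)}P_{n,d}/\Sigma_d
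\ \vee\ \bigvee_{d\ge2}\ \bigvee_{b(\lambda/d)}Q_{n,d}/\Sigma_d
\ \vee\ \bigvee_{r(\lambda)}S^{n-4}.
\]
\end{corollary}

The spaces $P_{n,d}/\Sigma_d$ are those studied in \cite{Ar,AB}. The new quotients are closely related to them.

\begin{lemma}\label{lem:cofibre}
There is a homotopy cofibre sequence
\[
Q_{n,d}/\Sigma_d\to P_{n+1,d}/\Sigma_d\to S^{n-3}.
\]
\end{lemma}

\begin{proof}
Since $(\partial\Delta^{d-1})^\diamond=\Sigma^{-1}S^d$, the inclusion $K_d\subset\partial\Delta^{d-1}$ induces an inclusion $Q_{n,d}\subset P_{n+1,d}$. The quotient has one wedge summand for each facet of the simplex. It is induced from the $\Sigma_{d-1}$-space $S^{n-2d}\wedge|\Pi_d|^\diamond\wedge S^{d-1}$. By Theorem \ref{thm:arone}, $|\Pi_d|^\diamond$ is $\Sigma_{d-1}$-equivalent to $(\Sigma_{d-1})_+\wedge S^{d-2}$. So the quotient is $\Sigma_d$-equivalent to $(\Sigma_d)_+\wedge S^{n-3}$. Now pass to orbits.
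\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orbits}]
Let $j<n-4$. No free summand of $T_n$, $|\Pi_{n-1}|$ or $|\Pi_n|$ contributes to the homology of the orbit space in degree $j$. By Theorem \ref{thm:arone}, the $i$-th family of summands of type $P$ in Corollary \ref{cor:quotient} therefore contributes $\widetilde\HH_j(|\Pi_{n-1}|/\Sigma_{\lambda-e_i})$.

By Lemma \ref{lem:cofibre}, $\widetilde\HH_j(Q_{n,d}/\Sigma_d)\cong\widetilde\HH_j(P_{n+1,d}/\Sigma_d)$. By Theorem \ref{thm:arone} again, the summands of type $Q$ together contribute $\widetilde\HH_j(|\Pi_n|/\Sigma_\lambda)$.
\end{proof}

The remaining group $\widetilde\HH_{n-4}(T_n/G)$ is free, since it lies in the top dimension.

\begin{example}
Take $\lambda=(5,4)$. Then $r(\lambda)=8+7-14=1$. The other summands are induced from $P_{9,2}$ and $P_{9,4}$, once each. By \cite[Section 10]{Ar}, the orbit space of the first is $\Sigma^3\R P^2$ and the orbit space of the second is contractible. Hence
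\[
T_9/(\Sigma_5\times\Sigma_4)\simeq S^5\vee\Sigma^3\R P^2.
\]
\end{example}

\end{document}
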